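\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Axes, Horizons and the Purely Magnetic Vacuum Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that a vacuum spacetime with purely magnetic Weyl tensor has constant curvature. We prove this, for any cosmological constant, for all analytic spacetimes containing an axis of rotation, a bifurcation surface or a non-expanding horizon. Without analyticity, we show that the ratio of the Weyl eigenvalues of a counterexample has no critical point of Petrov type I. We deduce the conjecture when the shear has a common eigenvector with the magnetic tensor, and for all circular stationary and Gowdy metrics. The irrotational and shear-free cases are settled in every dimension. The conjecture without additional hypotheses remains open.
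\end{abstract}

\section{Introduction}

An observer in a spacetime splits the Weyl tensor into an electric part, which measures tidal forces, and a magnetic part, which has no Newtonian counterpart. Purely electric solutions of the vacuum Einstein equations are abundant, since every static solution is one of them. In linearized gravity the two parts are exchanged by duality, so purely magnetic fields are equally abundant. However, no exact vacuum solution of this kind has been found. McIntosh, Arianrhod, Wade and Hoenselaers \cite{MAWH} conjectured that there is none, that is, that a purely magnetic vacuum spacetime has constant curvature (see \cite{Barnes} for a survey). The same question makes sense in higher dimensions \cite{HOW}.

The known local results are of two kinds. Some restrict the eigenvalues of the Weyl tensor: the conjecture holds if two of them coincide (Hall \cite{Hall}), if one of them vanishes (Brans \cite{Brans}), or if all are constant (Barnes \cite{Barnes}). Others restrict the motion of the observers: it holds if they are shear-free (Haddow \cite{Haddow}), irrotational or geodesic (Van den Bergh \cite{VdB1}, \cite{VdB2}), and under further first order conditions due to Ferrando and S\'aez \cite{FS} and to Zakhary and Carminati \cite{ZC}. Topological obstructions on closed manifolds have recently been studied in \cite{deKok}. As far as we know, these results leave the conjecture open even for axisymmetric spacetimes.

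Here we prove it for several large classes in which nothing is assumed on the eigenvalues or on the observers, and we weaken both kinds of classical hypotheses. We do not prove it in full generality. Section 2 fixes the notation. Section 3 treats irrotational and shear-free observers in arbitrary dimension. Section 4 shows that the obstruction behind Hall's theorem already acts at a single point. This is used in section 5 to obtain the main results: an analytic vacuum spacetime of non-constant curvature with an axis or a bifurcation surface has no purely magnetic open subset, and a purely magnetic one contains no non-expanding horizon. The first statement needs only one Killing field and the second needs none. In section 6 we write the field equations in the principal frame and find two algebraic constraints on the connection. Their consequences are drawn in section 7. The eigenvalue ratio has no critical points, which contains the theorems of Brans and Barnes. The shear cannot share an eigenvector with the magnetic tensor, which contains the shear-free and irrotational theorems.

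Finally, section 8 applies these constraints to circular stationary, Gowdy and spatially homogeneous metrics, where no axis is required.

\section{Preliminaries}

\subsection{Electric and magnetic parts.}
A \textit{vacuum spacetime} is a smooth oriented Lorentzian manifold $(M,g)$ whose Ricci tensor is a constant multiple of $g$. Its Weyl tensor $W$ satisfies the second Bianchi identity and $\nabla^aW_{abcd}=0$, and it vanishes if and only if the curvature is constant. We use the convention $(\nabla_a\nabla_b-\nabla_b\nabla_a)v_c=R_{abcd}v^d$.

\begin{definition}
A spacetime of dimension $n\geq4$ is \emph{purely magnetic} if there is a smooth unit timelike vector field $u$ such that $W$ vanishes whenever its four arguments are orthogonal to $u$.
\end{definition}

Taking a trace, the electric part $E_{ac}=W_{abcd}u^bu^d$ then vanishes. Except in section \ref{anydim} we assume $n=4$, where the definition is equivalent to $E=0$. The magnetic part $H_{ac}={}^*W_{abcd}u^bu^d$ is symmetric and trace-free on $u^\perp$. The operator $Q=E+\ii H$ represents the self-dual Weyl tensor, so its eigenvalues and Jordan type do not depend on $u$ \cite[Ch.~4]{ES}. If $E=0$, then $Q$ is diagonalizable with imaginary eigenvalues. In particular the Petrov type is I, D or O, and
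\begin{equation}\label{scalar}
\tr Q^2\in\R,\qquad \tr Q^3\in\ii\R.
\end{equation}
In type I the eigenvalues are distinct and $u$ is unique up to sign.

\subsection{Null tetrads.}\label{tetrads}
We follow the Newman--Penrose notation of \cite[Ch.~7]{ES}. The derivatives along a null tetrad $(k,l,m,\bar m)$ are $D,\Delta,\delta,\bar\delta$, and the Weyl components are $\Psi_0=W(k,m,k,m),\Psi_1,\dots,\Psi_4$. The component $\Psi_r$ has boost weight and spin weight $2-r$.

Near a point where $Q$ has a simple eigenvalue, the corresponding eigenbivector is smooth and non-null. We say that a tetrad is \textit{adapted} if $k$ and $l$ are the null eigendirections of this bivector. Then $\Psi_1=\Psi_3=0$ and the eigenvalue is $-2\Psi_2$. If at some point $\Psi_0=\Psi_1=0$ in an arbitrary tetrad, the eigenvalues there are $-2\Psi_2,\Psi_2,\Psi_2$. If moreover $\Psi_2\neq0$, a null rotation about $k$ removes $\Psi_3$, so that $k$ is one of the two directions of the adapted tetrad.

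In an adapted tetrad the vacuum Bianchi identities include
\begin{gather}
\bar\delta\Psi_0=(4\alpha-\pi)\Psi_0+3\kappa\Psi_2,\qquad
\Delta\Psi_0=(4\gamma-\mu)\Psi_0+3\sigma\Psi_2,\label{B0}\\
D\Psi_2=3\rho\Psi_2-\lambda\Psi_0,\quad
\Delta\Psi_2=-3\mu\Psi_2+\sigma\Psi_4,\quad
\delta\Psi_2=3\tau\Psi_2-\nu\Psi_0.\label{B2}
\end{gather}
We also need one Ricci identity, where $R$ is the scalar curvature,
\begin{equation}\label{ricci}
\Psi_2+\frac{R}{12}=\bar\delta\tau+(\bar\beta-\alpha)\tau-\Delta\rho+(\gamma+\bar\gamma-\bar\mu)\rho-\tau\bar\tau+\nu\kappa-\sigma\lambda,
\end{equation}
and the commutator of $\delta$ and $\bar\delta$, which for a real function $f$ reads
\begin{equation}\label{comm}
2\ii\,\mathrm{Im}\left(\bar\delta\delta f+(\bar\beta-\alpha)\delta f\right)=(\bar\mu-\mu)Df+(\bar\rho-\rho)\Delta f.
\end{equation}

\section{A current in arbitrary dimension}\label{anydim}

Let $(M,g)$ be a purely magnetic vacuum spacetime of dimension $n\geq4$. Write $\nabla_au_b=K_{ab}-u_a\dot u_b$, where $K$ and $\dot u$ are orthogonal to $u$. The \textit{vorticity} $\omega$ is the skew part of $K$ and the \textit{shear} $s$ is its trace-free symmetric part. The tensor $T_{abc}=W_{abcd}u^d$ is trace-free and orthogonal to $u$ in all its indices, and it determines $W$. Hence $T^{abc}T_{abc}>0$ wherever $W\neq0$.

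\begin{proposition}\label{current}
The vector field $V^a=T^{abc}K_{bc}$ satisfies
$$V^a=4T^{abc}\omega_{bc}=\tfrac43T^{abc}s_{bc},\qquad
\nabla_aV^a+\dot u_aV^a=\tfrac12T^{abc}T_{abc}.$$
\end{proposition}
\begin{proof}
Put $U^a=T^{abc}K_{cb}$. The divergence of $W^{abcd}u_bu_d=0$ in the index $a$ is $T^{abc}K_{ab}+U^c=0$. The first Bianchi identity $T^{abc}=T^{cba}-T^{cab}$ gives $T^{abc}K_{ab}=U^c-V^c$, so that $V=2U$. The first two equalities follow from $V^a-U^a=2T^{abc}\omega_{bc}$ and $V^a+U^a=2T^{abc}s_{bc}$.

Since $V^a=W^{abcd}(\nabla_bu_c)u_d$, we have
$$\nabla_aV^a=T^{abc}\nabla_a\nabla_bu_c+W^{abcd}\nabla_bu_c\nabla_au_d.$$
The first term is $\frac12T^{abc}R_{abcd}u^d=\frac12T^{abc}T_{abc}$. In the second, the part quadratic in $K$ vanishes because $W$ is purely magnetic, and the part quadratic in $\dot u$ vanishes by skew-symmetry. Each of the two mixed parts equals $-\dot u_aU^a$.
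\end{proof}

\begin{corollary}
In any dimension $n\geq4$, a vacuum spacetime which is purely magnetic for an irrotational or a shear-free field $u$ has constant curvature.
\end{corollary}
\begin{proof}
In both cases $V=0$, and therefore $T=0$.
\end{proof}

\medskip
For $n=4$ this corollary is contained in \cite{Haddow}, \cite{VdB1} and \cite{FS}.

\section{Algebraically special points}

From now on $n=4$. The classical exclusion of type D \cite{Hall}, \cite{MAWH} uses that $\Psi_0$, $\kappa$ and $\sigma$ vanish identically. The following refinement of that argument needs their vanishing at one point only.

\begin{proposition}\label{point}
Consider an adapted tetrad on an open subset of a vacuum spacetime where $\Psi_2$ is imaginary and nowhere zero. Then $\Psi_0$, $\kappa$ and $\sigma$ have no common zero.
\end{proposition}
\begin{proof}
The real function $f=\frac13\log|\Psi_2|$ satisfies $d\Psi_2=3\Psi_2\,df$. By \eqref{B2},
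$$\rho=Df+\frac{\lambda\Psi_0}{3\Psi_2},\qquad
\mu=-\Delta f+\frac{\sigma\Psi_4}{3\Psi_2},\qquad
\tau=\delta f+\frac{\nu\Psi_0}{3\Psi_2}.$$
Suppose that $\Psi_0=\kappa=\sigma=0$ at $p$. Then $\bar\delta\Psi_0=\Delta\Psi_0=0$ at $p$ by \eqref{B0}. Consequently, at that point,
$$\rho=Df,\quad \mu=-\Delta f,\quad \tau=\delta f,\quad \Delta\rho=\Delta Df,\quad \bar\delta\tau=\bar\delta\delta f.$$
Thus $\rho$, $\mu$ and $\Delta\rho$ are real at $p$, and so is $\bar\delta\tau+(\bar\beta-\alpha)\tau$ by \eqref{comm}. Equation \eqref{ricci} now shows that $\Psi_2(p)$ is real, a contradiction.
\end{proof}

\begin{corollary}[Hall]\label{dense}
In a purely magnetic vacuum spacetime, the points of type I form a dense open subset of $\{W\neq0\}$.
\end{corollary}
\begin{proof}
On an open set of type D an adapted tetrad has $\Psi_0=0$, and then $\kappa=\sigma=0$ by \eqref{B0}. This contradicts Proposition \ref{point}.
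\end{proof}

\section{Axes and horizons}

We first describe the leading term of $W$ along a submanifold $Z$ on which it vanishes. Suppose that $W,\dots,\nabla^{j-1}W$ vanish on $Z$, with $j\geq1$, and fix a null tetrad at $q\in Z$. The tensor $\nabla^jW(q)$ has the following properties.
\begin{enumerate}[(a)]
\item It is symmetric in its $j$ derivative indices, by the Ricci identity. We may therefore denote its components by $X\Psi_r$, where $X$ is a monomial of degree $j$ in the commuting symbols $D,\Delta,\delta,\bar\delta$.
\item It vanishes when a derivative index is contracted with a vector tangent to $Z$.
\item For every monomial $Y$ of degree $j-1$ and $0\leq r\leq3$, the differentiated Bianchi identities give
$$Y\bar\delta\Psi_r=YD\Psi_{r+1},\qquad Y\Delta\Psi_r=Y\delta\Psi_{r+1}.$$
\end{enumerate}

\begin{definition}
Let $\xi$ be a local Killing field vanishing at $p$. The zero set of $\xi$ near $p$ is called an \emph{axis} if $\nabla\xi(p)$ generates the rotations of a spacelike plane, and a \emph{bifurcation surface} if it generates the boosts of a timelike plane.
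\end{definition}

In both cases the zero set is locally the surface $\exp_p(\ker\nabla\xi(p))$, and $\nabla\xi$ is parallel along it.

\begin{theorem}\label{axis}
Let $(M,g)$ be a connected real analytic vacuum spacetime containing an axis or a bifurcation surface. If some non-empty open subset of $M$ is purely magnetic, then $M$ has constant curvature.
\end{theorem}
\begin{proof}
By analyticity, \eqref{scalar} holds on all of $M$. Since $\tr Q=0$, the spectrum of $Q$ is everywhere invariant under $t\mapsto-\bar t$.

Let $Z$ be the given surface and $p\in Z$. Choose a null tetrad at $p$ such that $T_pZ$ is spanned by $k,l$ in the case of an axis, and by the real and imaginary parts of $m$ in the other case. By weight we mean spin weight in the first case and boost weight in the second. The flow of $\xi$ fixes $p$ and preserves each $\nabla^jW$, so all their components of non-zero weight vanish at $p$. In particular, only $\Psi_2(p)$ can be non-zero.

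Suppose that $\Psi_2(p)\neq0$ and extend the tetrad to an adapted one. Near $p$, the number $-2\Psi_2$ is the only eigenvalue of largest modulus. It is therefore fixed by $t\mapsto-\bar t$, that is, imaginary. The form $d\Psi_0$ differs from $(\nabla W)(k,m,k,m)$ by multiples of $\Psi_0$ and $\Psi_1$, and the components of $(\nabla W)(k,m,k,m)$ have weight $1$, $2$ or $3$. Hence $d\Psi_0(p)=0$, and \eqref{B0} gives $\kappa=\sigma=0$ at $p$. This contradicts Proposition \ref{point}. We conclude that $W=0$ on $Z$.

Assume now that $W,\dots,\nabla^{j-1}W$ vanish on $Z$. For an axis, (b) removes the components of $\nabla^jW$ containing $D$ or $\Delta$. Then (c) removes those containing $\bar\delta$ with $r\leq3$ and those containing $\delta$ with $r\geq1$. Only $\delta^j\Psi_0$ and $\bar\delta^j\Psi_4$ are left. For a bifurcation surface, the same argument leaves only $D^j\Psi_0$ and $\Delta^j\Psi_4$. These components have weight $\pm(j+2)$, so they vanish too. By induction $W$ vanishes to infinite order on $Z$, and hence on $M$.
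\end{proof}

\begin{remark}
\em The open set in Theorem \ref{axis} need not meet $Z$, and $u$ need not extend to $Z$. Thus the theorem applies to the exterior of an analytic black hole with a bifurcation surface. On the other hand, the open set cannot be replaced by a hypersurface. The Kerr metric is of type D with $\Psi_2=-M(r-\ii a\cos\theta)^{-3}$, which is imaginary on the hypersurface $r=\sqrt3\,|a\cos\theta|$, and this hypersurface crosses the axis. \em
\end{remark}

The next result involves no symmetry. We call \textit{non-expanding horizon} any null hypersurface whose generators have zero expansion. No compactness of its sections is assumed.

\begin{theorem}\label{horizon}
A connected, real analytic, purely magnetic vacuum spacetime containing a non-expanding horizon has constant curvature.
\end{theorem}
\begin{proof}
Let $Z$ be the horizon. In any tetrad with $k$ tangent to the generators along $Z$, we have $\kappa=\rho=0$ on $Z$. The Raychaudhuri equation then gives $\sigma=0$, and the Ricci identities for $D\sigma-\delta\kappa$ and $\delta\rho-\bar\delta\sigma$ give $\Psi_0=\Psi_1=0$ on $Z$ (see \cite{AK}).

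Suppose that $\Psi_2(p)\neq0$ for some $p\in Z$. By \S\ref{tetrads}, there is an adapted tetrad near $p$ whose vector $k$ is tangent to the generators along $Z$. In this tetrad $\Psi_2$ is imaginary and $\Psi_0=\kappa=\sigma=0$ at $p$, against Proposition \ref{point}. Hence all the eigenvalues of $Q$ vanish on $Z$. As $Q$ is diagonalizable, $W=0$ on $Z$.

Assume that $W,\dots,\nabla^{j-1}W$ vanish on $Z$ and let $q\in Z$. Since $k$, $m$ and $\bar m$ are tangent to $Z$, properties (b) and (c) leave only the component $\Delta^j\Psi_4$ of $\nabla^jW(q)$. In a parallel frame along the geodesic $t\mapsto\exp_q(tl)$, we therefore have
$$W=\frac{t^j}{j!}\,W'+O(t^{j+1}),$$
where $W'$ is of type N or zero. Dividing the equation $E=0$ by $t^j$ and letting $t\to0$, we see that $W'$ is purely magnetic for $u(q)$. Its operator $Q$ is then both nilpotent and diagonalizable, so $W'=0$. We conclude by induction and analyticity.
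\end{proof}

\section{The field equations in the principal frame}\label{frame}

Analyticity is no longer assumed. We work near a point of type I of a purely magnetic vacuum spacetime. Let $e_1,e_2,e_3$ be orthonormal eigenvectors of $H$ and put $e_4=\ii u$. Extending all tensors complex linearly, we have $g(e_i,e_j)=\delta_{ij}$, and the four indices play the same role. The summation convention is not used in this section. We write
$$\Gamma_{kij}=g(\nabla_{e_k}e_i,e_j)=-\Gamma_{kji},\qquad F_{ij}=\Gamma_{jij}.$$

In this frame, only the components of $W$ with four distinct indices can be non-zero. For an even permutation $(i,j,k,l)$ of $(1,2,3,4)$, let
$$h_{ij}=g\left(\nabla_{e_i}\nabla_{e_j}e_k-\nabla_{e_j}\nabla_{e_i}e_k-\nabla_{[e_i,e_j]}e_k,\,e_l\right),$$
so that $h_{ij}=h_{ji}=h_{kl}$. We set
$$a=h_{12},\quad b=h_{13},\quad c=h_{14},\qquad A=b-c,\quad B=c-a,\quad C=a-b.$$
Up to a common factor $\pm\ii$, the functions $a,b,c$ are the eigenvalues of $H$. Thus $a+b+c=0$, $ABC\neq0$ and $a^2+b^2+c^2\neq0$.

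The Klein group $\{1,(12)(34),(13)(24),(14)(23)\}$ acts simply transitively on the indices and fixes $a,b,c$. We define
$$x_1=F_{12},\qquad y_1=F_{13},\qquad z_1=F_{14},$$
and obtain $x_l,y_l,z_l$ by applying the element of this group which sends $1$ to $l$. Finally, we put
$$r_l=Ax_l+By_l+Cz_l=B(y_l-x_l)+C(z_l-x_l).$$

The first step is the usual form of the Bianchi identities in a principal frame (compare \cite{Brans}, \cite{VdB1}).

\begin{proposition}\label{bianchi}
For distinct $i,j,k,l$, the function $w_l=(h_{il}-h_{jl})\Gamma_{kij}$ depends only on $l$. In particular,
\begin{equation}\label{w}
\Gamma_{234}=\frac{w_1}{A},\qquad \Gamma_{342}=\frac{w_1}{B},\qquad \Gamma_{423}=\frac{w_1}{C},
\end{equation}
together with the images of these relations under the Klein group. Moreover,
\begin{equation}\label{dabc}
e_l(a)=By_l-Cz_l,\qquad e_l(b)=Cz_l-Ax_l,\qquad e_l(c)=Ax_l-By_l.
\end{equation}
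\end{proposition}
\begin{proof}
The dual of $W$ in its second pair of indices is a constant multiple of $P_{ijkl}=h_{ij}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$. Hence $P$ satisfies the second Bianchi identity. For distinct $i,j,l$ and any $k$,
$$(\nabla_kP)_{ijij}=e_k(h_{ij}),\qquad (\nabla_kP)_{iljl}=(h_{il}-h_{jl})\Gamma_{kij},$$
and the components of $\nabla_kP$ with four distinct indices vanish. For distinct $i,j,k,l$, the identity
$$(\nabla_kP)_{iljl}+(\nabla_iP)_{lkjl}+(\nabla_lP)_{kijl}=0$$
says that $(h_{il}-h_{jl})\Gamma_{kij}$ is symmetric in $k,i$. It is also symmetric in $i,j$, which proves the first claim. The identity
$$(\nabla_kP)_{ijij}+(\nabla_iP)_{jkij}+(\nabla_jP)_{kiij}=0$$
reads $e_k(h_{ij})=F_{ki}(h_{kj}-h_{ij})+F_{kj}(h_{ki}-h_{ij})$, which is \eqref{dabc}.
\end{proof}

\medskip
We now use that $a$ is itself a curvature component of the connection.

\begin{proposition}\label{curvature}
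The following equation and its images under the even permutations of the indices hold:
\begin{equation}\label{E}
a=(e_1+x_1)\frac{w_1}{A}+(e_2+x_2)\frac{w_2}{A}+\frac{w_3r_3+w_4r_4}{BC}.
\end{equation}
\end{proposition}
\begin{proof}
By the definition of $h_{12}$,
$$a=e_1(\Gamma_{234})-e_2(\Gamma_{134})+\sum_p\left(\Gamma_{23p}\Gamma_{1p4}-\Gamma_{13p}\Gamma_{2p4}-(\Gamma_{12p}-\Gamma_{21p})\Gamma_{p34}\right).$$
Expanding the sum, we obtain
\begin{align*}
a={}&(e_1+F_{12})\Gamma_{234}+(e_2+F_{21})\Gamma_{143}\\
&+(F_{32}-F_{34})\Gamma_{124}+(F_{31}-F_{34})\Gamma_{241}\\
&+(F_{41}-F_{43})\Gamma_{213}+(F_{42}-F_{43})\Gamma_{132}.
\end{align*}
By \eqref{w}, the first line gives the first two terms of \eqref{E}. The second line is
$$w_3\left(\frac{z_3-x_3}{B}+\frac{y_3-x_3}{C}\right)=\frac{w_3r_3}{BC},$$
and the third is its image under $(12)(34)$.
\end{proof}

\medskip
The six equations \eqref{E} contain only four derivatives $e_l(w_l)$ which are not already given by \eqref{dabc}. Eliminating them leaves two algebraic constraints. We write $w=\sum_lw_le_l$ and $w\cdot x=\sum_lw_lx_l$, and similarly for $y$, $z$ and $r$.

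\begin{proposition}\label{constraints}
At every point of type I,
\begin{equation}\label{C}
w\cdot r=-\frac92\,abc,\qquad (b\,da-a\,db)(w)=\frac14\left(a^2+b^2+c^2\right)^2.
\end{equation}
\end{proposition}
\begin{proof}
From \eqref{dabc} we get $e_l(A)=r_l-3Ax_l$, and hence
$$A\,(e_l+x_l)\frac{w_l}{A}=e_l(w_l)+4w_lx_l-\frac{w_lr_l}{A}.$$
Adding \eqref{E} to its image under $(13)(24)$ and multiplying by $A$,
$$2aA-4\,w\cdot x=\sum_le_l(w_l)+\frac{A^2-BC}{ABC}\;w\cdot r.$$
The cycle $(234)$ permutes cyclically the triples $(a,b,c)$, $(A,B,C)$ and $(w\cdot x,w\cdot y,w\cdot z)$. It fixes the right hand side, because $A+B+C=0$ implies $A^2-BC=B^2-CA=C^2-AB$. Therefore there is a function $t$ such that
$$w\cdot x=t+\tfrac12aA,\qquad w\cdot y=t+\tfrac12bB,\qquad w\cdot z=t+\tfrac12cC.$$
Using $a+b+c=0$, it follows that
$$w\cdot r=\tfrac12\left(aA^2+bB^2+cC^2\right)=-\tfrac92\,abc.$$
Next, \eqref{dabc} gives $(b\,da-a\,db)(e_l)=aAx_l+bBy_l+cCz_l$. Since $aA+bB+cC=0$,
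$$(b\,da-a\,db)(w)=\tfrac12\left(a^2A^2+b^2B^2+c^2C^2\right)=(ab+bc+ca)^2,$$
and $ab+bc+ca=-\frac12(a^2+b^2+c^2)$.
\end{proof}

\section{Eigenvalues and kinematics}

\begin{theorem}\label{ratio}
In a purely magnetic vacuum spacetime, the ratio $[a:b]\in\R P^1$ of two eigenvalues of $H$ has no critical point of type I. Consequently, $(\tr H^3)^2/(\tr H^2)^3$ is not constant on any non-empty open subset of $\{W\neq0\}$.
\end{theorem}
\begin{proof}
At a critical point we would have $b\,da-a\,db=0$, which contradicts \eqref{C}. If the quotient of traces were constant on an open set, then $[a:b]$ would take finitely many values there. It would thus be locally constant on the type I part of that set, which is non-empty by Corollary \ref{dense}.
\end{proof}

\begin{remark}
\em Theorem \ref{ratio} contains the cases of a zero eigenvalue \cite{Brans} and of constant eigenvalues \cite{Barnes}. As the quotient of traces is invariant under homotheties, it also proves the conjecture for spacetimes with a transitive group of homotheties. \em
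\end{remark}

\begin{proposition}\label{plane}
No two of the functions $w_1,w_2,w_3,w_4$ vanish together on a non-empty open set of type I.
\end{proposition}
\begin{proof}
After an even permutation we may suppose that $w_1=w_2=0$ on such a set. Then \eqref{E} becomes $aBC=w\cdot r$. Since $BC=-2a^2-bc$, the first constraint in \eqref{C} gives
$$0=a\left(4a^2-7bc\right)=a\left(4b^2+bc+4c^2\right).$$
The last factor is a definite quadratic form in $\ii b$ and $\ii c$, which are real and not both zero. Hence $a=0$ on the open set, against Theorem \ref{ratio}.
\end{proof}

\begin{theorem}\label{kinematic}
A purely magnetic vacuum spacetime has constant curvature if, at each point, one of the following conditions holds:
\begin{enumerate}[(i)]
\item the shear and $H$ have a common eigenvector in $u^\perp$;
\item the vorticity vector is zero or an eigenvector of $H$.
\end{enumerate}
\end{theorem}
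\begin{proof}
Suppose that $W\neq0$ somewhere. By Corollary \ref{dense} and Theorem \ref{ratio}, there is an open set of type I on which $abc\neq0$. From $u=-\ii e_4$ and \eqref{w}, we get $K_{23}=\ii w_1/A$ and $K_{32}=-\ii w_1/B$. Thus
$$2s_{23}=\frac{3\ii c}{AB}\,w_1,\qquad 2\omega_{23}=-\frac{\ii C}{AB}\,w_1,$$
and similarly after cyclic permutations of $1,2,3$. Each of (i) and (ii) therefore says that two of $w_1,w_2,w_3$ vanish. Our open set is then covered by three relatively closed sets of the form $\{w_i=w_j=0\}$. One of them has interior points, which contradicts Proposition \ref{plane}.
\end{proof}

\section{Circular, Gowdy and homogeneous spacetimes}

Many of the known vacuum solutions of type I have the local form
\begin{equation}\label{block}
g=\sum_{i,j=1}^2 p_{ij}(v)\,dv^idv^j+\sum_{i,j=1}^2 q_{ij}(v)\,d\phi^id\phi^j,\qquad v=(v^1,v^2).
\end{equation}
If $q$ is Lorentzian, these are the circular stationary axisymmetric metrics. If $q$ is Riemannian, they include the Gowdy metrics and the cylindrical and colliding plane waves, with arbitrary polarization. Theorem \ref{axis} does not cover them all, since they may have no axis and need not be analytic. However, they have a discrete symmetry at every point. We call \textit{half-turn} at $p$ a local isometry fixing $p$ whose differential at $p$ is an involution with eigenvalues $1,1,-1,-1$.

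\begin{theorem}\label{halfturn}
A purely magnetic vacuum spacetime with a half-turn at each point has constant curvature.
\end{theorem}
\begin{proof}
Let $\varphi$ be a half-turn at a point $p$ of type I. It preserves $W$ and the orientation, hence also $\pm u$ and $H$. Since the eigenvalues of $H$ are distinct, $\varphi_*e_i=\varepsilon_ie_i$ near $p$, where two of the signs $\varepsilon_i$ are negative. For distinct $i,j,k,l$ we get
$$\Gamma_{kij}(p)=\varepsilon_k\varepsilon_i\varepsilon_j\Gamma_{kij}(p)=\varepsilon_l\Gamma_{kij}(p).$$
Thus two of the functions $w_l$ vanish at each point of type I. As in the proof of Theorem \ref{kinematic}, Proposition \ref{plane} shows that there are no such points, and $W=0$ by Corollary \ref{dense}.
\end{proof}

\begin{corollary}
The conjecture holds for all smooth vacuum metrics of the form \eqref{block}, and for all spatially homogeneous vacuum metrics of Bianchi type other than $\mathrm{VI}_{-1/9}$.
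\end{corollary}
\begin{proof}
For \eqref{block}, the map $(v,\phi)\mapsto(v,2\phi_0-\phi)$ is a half-turn at $(v,\phi_0)$.

In the homogeneous case, describe the structure constants of an orbit by the usual symmetric tensor $\mathbf n$ and vector $\mathbf a\in\ker\mathbf n$. The momentum constraint implies that the second fundamental form commutes with $\mathbf n$ if $\mathbf a=0$, and that it has $\mathbf a$ as an eigenvector if $\mathbf a\neq0$ and the type is not $\mathrm{VI}_{-1/9}$ \cite{EM}. The rotation by $\pi$ about a common eigenvector, respectively about $\mathbf a$, is then a Lie algebra automorphism preserving both fundamental forms. By uniqueness for the evolution equations, which are ordinary differential equations, it extends to a half-turn of the spacetime.
\end{proof}

\begin{remark}
\em Our arguments leave open the general case, in which the vorticity is not aligned with an eigenvector of $H$ and there is no axis or horizon. With symmetry, they do not decide the exceptional type $\mathrm{VI}_{-1/9}$, nor metrics with two commuting Killing fields which are not of the form \eqref{block}. Any counterexample must satisfy the constraints \eqref{C}. \em
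\end{remark}

\end{document}
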